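# A short proof of the cut-off theorem for register protocols

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouyer, Markey, Randour, Sangnier and Stan proved that almost-sure reachability in networks of register protocols has a doubly exponential cut-off, and that deciding its sign is in EXPSPACE and PSPACE-hard. We give a short, self-contained proof of the whole theorem. A marking rule turns "this configuration is reachable" into a coverability question for the time-reversed system. Both "is reachable" and "can reach the target" therefore ignore process counts above a threshold, and the cut-off follows by pigeonhole.

## 1. The theorem

A *register protocol* $\mathcal P=(Q,D,q_0,T)$ has a finite set $Q$ of states, a finite set $D$ of values, an initial state $q_0$, and transitions $T\subseteq Q\times\{R,W\}\times D\times Q$. Its size is $|\mathcal P|=|Q|+|T|$. As in [1], every state has an outgoing transition, and a state that can read some value can read every value.

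A *configuration* $(d,x)\in D\times\mathbb N^Q$ gives the value of the shared register and the number of processes in each state. Its *size* is the total number of processes. A *step* moves one process from a state $p$ to a state $q$ in one of two ways:

- by a transition $p\xrightarrow{R(e)}q$, which requires the register to hold $e$ and leaves it unchanged;
- by a transition $p\xrightarrow{W(e)}q$, which sets the register to $e$.

The scheduler chooses the next configuration uniformly among the successors of the current one.

Fix $d_0\in D$ and a target $q_f\in Q$. In the *initial configuration* of size $N\ge1$, the register holds $d_0$ and all $N$ processes are in $q_0$. Let $\pi_N$ be the probability that, from there, some process eventually visits $q_f$. An integer $k$ is a *positive cut-off* if $\pi_N=1$ for all $N\ge k$. It is a *negative cut-off* if $\pi_N<1$ for all $N\ge k$.

**Theorem.** Let $n=|Q|$ and $L=\bigl(2^{n+1}|D|\bigr)^{(n+1)^n}$.

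- **(a)** The number $nL$ is a positive or a negative cut-off.
- **(b)** Which of the two holds can be decided in EXPSPACE.
- **(c)** This decision problem is PSPACE-hard.

Values other than $d_0$ that occur in no transition can be deleted. So we may assume $|D|\le|T|+1$, and $nL$ is doubly exponential in $|\mathcal P|$. This is the main theorem of [1], with an explicit bound.

### Previous work

The proof of Bouyer et al. [1] has three parts.

1. Existence of a cut-off is proved with a well-quasi-order. The minimal elements of two upward-closed sets are compared "modulo single-state incrementation", with separate arguments for the two signs.
2. The algorithm and the size bound use a symbolic graph that tracks some processes exactly and abstracts the others. They need correspondence lemmas for this graph and Rackoff's coverability bound [7], which is cited.
3. Hardness uses a Turing machine simulation followed by a "filter" protocol, which is analysed through a family of counting inequalities.

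Balasubramanian and Weil-Kennedy [2] transferred the result to reconfigurable broadcast networks, relying on [1]. A PSPACE upper bound was claimed in [3], but the authors' erratum reports a mistake in the proof of the underlying structural theorem.

Thresholds on process counts are also known in related settings. For immediate observation protocols, Esparza, Ganty, Majumdar and Weil-Kennedy [4] combine Rackoff's bound with emptying states by repeated transitions. Another route is the calculus of transfer flows [5]. As I recall it, Waldburger's thesis [6] develops that calculus for general "copycat" systems, including register protocols, and obtains doubly exponential thresholds from a theorem on descending chains of downward-closed sets.

### What is new

The contribution is the proof. Its key step is the sweeping lemma (Lemma 3), applied to backward runs. It lets one elementary lemma describe both the reachable configurations and those that can reach the target. Existence, the size bound and the algorithm then come from a single argument, with no case distinction on the sign. No well-quasi-orders, symbolic graphs or transfer flows are needed. For hardness, we keep the one-process-per-cell simulation of [1] and replace the filter by a two-state test for duplicates.

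Lemma 2 is Rackoff's argument [7], which we prove in full. The copycat property in Section 4 is standard [1, 8]. The only results used without proof are Savitch's theorem and the PSPACE-hardness of acceptance for deterministic linear bounded automata [9].

## 2. Traps

Replace the transitions leaving $q_f$ by read self-loops. This changes nothing before the first visit to $q_f$, so it preserves $\pi_N$. Now no process ever leaves $q_f$.

Call a configuration

- *reachable* if some run leads to it from the initial configuration of the same size;
- *live* if some run, possibly empty, leads from it to a configuration with a process in $q_f$;
- a *trap* if it is reachable and not live.

**Lemma 1.** $\pi_N<1$ if and only if there is a trap of size $N$.

*Proof.* A finite run to a trap has positive probability. It does not visit $q_f$, because no process leaves $q_f$, and none of its continuations visits $q_f$ either.

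If there is no trap of size $N$, then the finitely many reachable configurations of that size are all live. So there are $k$ and $\varepsilon>0$ such that, from each of them, $q_f$ is visited within $k$ steps with probability at least $\varepsilon$. Hence $1-\pi_N\le(1-\varepsilon)^j$ for every $j$. ∎

## 3. Rackoff's argument

A *token system* on $Q$ has a finite nonempty set $C$ of *controls*, a goal $F\subseteq C$, and a set of *rules* $(c,p,q,c')\in C\times Q\times Q\times C$. Such a rule applies to a pair $(c,x)\in C\times\mathbb N^Q$ if $x(p)\ge1$. It moves one token from $p$ to $q$ and changes the control to $c'$. A pair *wins* if some sequence of rules leads from it to a pair with control in $F$.

**Lemma 2.** Let $L=(2|C|)^{(n+1)^n}$. Whether $(c,x)$ wins depends only on $c$ and the entrywise minimum $\min(x,L)$.

*Proof.* Allow entries of $x$ to be $\infty$, with $\infty\pm1=\infty$. Since each rule takes only one token, the following holds.

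> (∗) A sequence of at most $\ell$ rules that applies to $(c,x)$ also applies to $(c,y)$, provided $y(q)\ge\ell$ wherever $y(q)\ne x(q)$.

Put $\ell_i=(2|C|)^{(n+1)^i}$. We show by induction on $i$ that a winning pair with $i$ finite entries wins within $\ell_i$ steps. Since $\ell_n=L$, the lemma then follows from (∗).

Take a shortest winning run. It repeats no pair. If $i=0$, it therefore repeats no control, and its length is less than $|C|\le\ell_0$.

Let $i>0$ and $\ell=\ell_{i-1}$. Call a pair *small* if all its finite entries are below $\ell$. The positions of the infinite entries never change, so the run contains at most $|C|\ell^n$ small pairs. If all its pairs are small, this number bounds its length.

Otherwise, the first pair $(c',y)$ that is not small occurs within $|C|\ell^n$ steps. Replace one finite entry of $y$ that is at least $\ell$ by $\infty$. The new pair still wins, so by induction it wins within $\ell$ steps. By (∗), the same steps win from $(c',y)$.

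In both cases there is a winning run of length at most
$$|C|\ell^n+\ell\;\le\;2|C|\ell^n\;\le\;\ell^{n+1}=\ell_i .\qquad∎$$

## 4. The sweeping lemma

We run the protocol both forward and backward. A *backward step* from $\gamma$ to $\gamma'$ is an ordinary, or *forward*, step from $\gamma'$ to $\gamma$ read in reverse. Both directions have the following property.

> **Copycat property.** Suppose a step can move one process from $p$ to $q$ while taking the register from $d$ to $e$. Then any $k\ge1$ processes in $p$ can move to $q$ in $k$ steps that together take the register from $d$ to $e$.

In the forward direction, repeat the transition $k$ times: a read stays enabled, and a write writes the same value again. In the backward direction, reverse such a run of $k$ forward steps.

Along any run, in either direction, we *mark* states as follows.

> At the start, the marked states are the occupied ones. A step that moves a process from $p$ to $q$ first unmarks $p$ and then marks $q$.

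A marked state is always occupied. The converse fails, since $p$ is unmarked even when other processes remain there. In particular, updating the marks never requires testing whether a state is empty.

**Lemma 3 (sweeping).** Fix a direction, a starting configuration, a state $r$ and a value $e$. The following are equivalent.

1. Some run ends with register $e$ and all processes in $r$.
2. Some run ends with register $e$ and no state other than $r$ marked.

*Proof.* Marked states are occupied, so (1) implies (2).

Take a run as in (2), and give the processes names. Call a process *retired* once it has made its last move in this run. A process that never moves is retired from the start.

Replay the run with one change: *whenever a process moves from $p$ to $q$, all already retired processes in $p$ go with it.* The copycat property makes this possible. After each such group move, the register and the unretired processes are exactly as in the original run, so the replay can continue.

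We claim that, between group moves, every retired process is in a state marked at that point of the original run. This holds at the start. A move from $p$ to $q$ can unmark only $p$, and all retired processes in $p$ go to $q$, which is marked. The only process that can newly retire is the mover, which is also in $q$. This proves the claim.

At the end every process is retired, so every process is in $r$. ∎

## 5. Proof of (a) and (b)

**Lemma 4.** Let $L$ be as in the Theorem. Whether $(d,x)$ is a trap depends only on $d$ and $\min(x,L)$.

*Proof.* Runs with marks, in either fixed direction, are the runs of a token system. Its control consists of the register value and the set of marked states, so $C=D\times2^Q$ and $2|C|=2^{n+1}|D|$. It has the rule
$$\bigl((d,S),\ p,\ q,\ (e,(S\setminus\{p\})\cup\{q\})\bigr)$$
whenever a step in that direction can move a process from $p$ to $q$ while taking the register from $d$ to $e$.

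From the configuration $(d,x)$, the starting control is $(d,\{q:x(q)>0\})$. This depends only on $d$ and $\min(x,L)$. Now observe:

- $(d,x)$ is live if and only if some **forward** run from it ends with $q_f$ marked. Indeed, marked states are occupied, and a state is marked at the first moment it is occupied.
- $(d,x)$ is reachable if and only if some **backward** run from it ends with register $d_0$ and no state other than $q_0$ marked. This is Lemma 3 with $r=q_0$ and $e=d_0$.

Both goals concern only the control, so Lemma 2 applies to each. ∎

**Proof of (a).** Let $N\ge nL$. A trap of size $N$ has a state holding at least $L$ processes. By Lemma 4, adding a process there gives a trap of size $N+1$. A trap of size $N+1$ has a state holding more than $L$ processes, and removing one of them gives a trap of size $N$.

So traps exist either for all sizes $N\ge nL$ or for none of them. By Lemma 1, $nL$ is a cut-off. ∎

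**Proof of (b).** The cut-off is negative exactly when there is a trap of size $nL$. With counts in binary, a configuration of this size takes exponentially many bits. Whether one such configuration leads to another can be decided by guessing a run step by step. By Savitch's theorem, it can therefore be decided in deterministic exponential space.

Enumerate the configurations $\gamma$ of size $nL$. For each, test whether the initial configuration leads to $\gamma$. By a second enumeration, test whether $\gamma$ leads to a configuration with $q_f$ occupied. This finds a trap if there is one, using exponential space. ∎

## 6. Proof of (c)

Let $M$ be a deterministic linear bounded automaton with input $w_1\cdots w_m$, where $m\ge1$. It starts on cell $1$ in a non-accepting state $s_0$ and never leaves cells $1,\dots,m$. We build a protocol whose cut-off is negative exactly when $M$ accepts.

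Below, $i$ ranges over cells, $a$ over tape symbols and $s$ over states of $M$. The register values are the pairs $(s,i)$, the numbers $i$, and a symbol $\mathsf{acc}$. The initial value is $d_0=(s_0,1)$.

The protocol has the *working* states $q_0$, $[i,a]$ and $[i,a,s]$. Its other states are $u_i$, $v_i$, $z$ and $q_f$. The transitions are as follows.

1. **Choose a cell.** $q_0\xrightarrow{R(d_0)}[i,w_i]$.
2. **Simulate.** If $M$, in state $s$ reading $a$ on cell $i$, writes $a'$, enters $s'$ and moves to cell $j\in\{1,\dots,m\}$, include
$$[i,a]\xrightarrow{R(s,i)}[i,a,s]\xrightarrow{W(e)}[i,a'].$$
Here $e=\mathsf{acc}$ if $s'$ is accepting, and $e=(s',j)$ otherwise.
3. **Finish.** $q_0\xrightarrow{R(\mathsf{acc})}z$ and $[i,a]\xrightarrow{R(\mathsf{acc})}u_i$.
4. **Detect duplicates.** $u_i\xrightarrow{W(i)}v_i\xrightarrow{W(\mathsf{acc})}u_i$ and $u_i\xrightarrow{R(i)}q_f$.
5. **Escape.** $p\xrightarrow{W(d_0)}q_f$ for every working state $p$.

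To meet the conventions of Section 1, add a read self-loop for every state and value. These loops change no configuration, and we ignore them. The construction takes polynomial time.

**If $M$ accepts, there is a trap of every size $N\ge m$.** Send one process to each cell, simulate $M$ until $\mathsf{acc}$ is written, and let all processes finish. Each $u_i$ now holds one process, and all other processes are in $z$.

From then on, the single process in $\{u_i,v_i\}$ is the only one that can write $i$. It overwrites the register whenever it returns to $u_i$. So it never reads $i$ in $u_i$, and $q_f$ cannot be reached.

**If there is a trap, $M$ accepts.** Fix a run from an initial configuration to a trap. This run never visits $q_f$. Because of (5), the trap has no process in a working state. Hence every process has read $\mathsf{acc}$, and every process that chose cell $i$ is now in $\{u_i,v_i\}$.

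Suppose two processes chose the same cell $i$. From the trap, bring both to $u_i$, let one write $i$, and let the other read it. This reaches $q_f$, a contradiction. So each cell has at most one owner throughout the run.

Consider the run up to the first write of $\mathsf{acc}$. This part uses only (1) and (2). Read off the state and head position of $M$ from the register. Read off the symbol in cell $i$ from its owner, or take $w_i$ if it has no owner yet.

Transitions (1) do not change this encoded configuration of $M$. Only the owner of the scanned cell can take the read in (2), and the register cannot change until that process takes the following write. So each write performs exactly the next step of $M$. Since $\mathsf{acc}$ is written, $M$ accepts.

By Lemma 1, the cut-off is negative if $M$ accepts and positive otherwise. Since PSPACE is closed under complement, testing for either sign is PSPACE-hard. This completes the proof of the Theorem. ∎

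## 7. A remark

The conclusion of [1] asks about the objective that *all* processes reach $q_f$. For protocols in which no process can leave $q_f$, the proof above gives (a) and (b) for this objective too, with the same bound. Redefine "live" to mean that some run brings all processes to $q_f$. Lemma 1 holds as before, and Lemma 4 now uses Lemma 3 in the forward direction as well, with $r=q_f$ and any final register value.
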